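\documentclass[11pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of local decay for the ZR/BR system]
{A short proof of local decay for the Zakharov-Rubenchik/Benney-Roskes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large-data decay results of Mart\'inez and Palacios for the one-dimensional Zakharov-Rubenchik/Benney-Roskes system. Integrating a transport equation along its characteristics shows that the integral of $|\psi|^2$ over a characteristic segment of duration $T$ is $O(T^{1/3})$. The momentum law, tested against a fixed cutoff, gives the remaining local estimates. As printed, the main theorem of Mart\'inez and Palacios needs corrections. We show this with explicit solutions and prove the corrected statement, without their sign condition. We also prove their far-field theorem under weaker hypotheses.
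\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
This note concerns the long-time behavior of the one-dimensional Zakharov-Rubenchik/Benney-Roskes (ZR/BR) system
\begin{equation}\label{zr}
\begin{cases}
i\partial_t\psi+\omega \partial_x^2\psi=\gamma \big(\eta -\tfrac{1}{2}\alpha \rho+q|\psi|^2\big)\psi,\\
\theta\partial_t\rho+\partial_x(\eta-\alpha\rho)=-\gamma \partial_x(|\psi|^2),\\
\theta\partial_t \eta+\partial_x(\beta\rho-\alpha\eta)=\tfrac{1}{2}\alpha\gamma\partial_x(|\psi|^2),
\end{cases}
\qquad (t,x)\in\R^2,
\end{equation}
for a complex unknown $\psi$ and real unknowns $\rho,\eta$. The parameters are real and satisfy
\[
\omega,\gamma>0,\qquad \beta>\alpha^2,\qquad 0<\theta<1,\qquad
q=\gamma+\frac{\alpha(\alpha\gamma-1)}{2(\beta-\alpha^2)}.
\]
The system couples a short-wave envelope to long acoustic waves, and goes back to Benney and Roskes \cite{BeRo} and to Zakharov and Rubenchik \cite{ZaRu}. Its energy is $\int_\R e\,dx$, where
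\begin{equation}\label{energy}
e:=\omega|\psi_x|^2+\tfrac{\gamma q}{2}|\psi|^4+\tfrac{\beta}{2}\rho^2+\tfrac12\eta^2-\alpha\rho\eta
+\gamma\big(\eta-\tfrac{\alpha}{2}\rho\big)|\psi|^2 .
\end{equation}

Oliveira \cite{Ol} constructed global solutions in $H^2\times H^1\times H^1$ and studied the solitary waves. Linares and Matheus \cite{LiMa} obtained global solutions for all data in the energy space $H^1\times L^2\times L^2$. By a \emph{solution} we mean a distributional solution in $C(\R,H^1\times L^2\times L^2)$ with constant energy. This is the setting of Mart\'inez and Palacios \cite{MaPa}, whose two decay theorems are our subject. We always refer to the arXiv version of their paper.

\subsection{Main results}
Following \cite{MaPa}, let $\kappa:=10^{100}$, $\upsilon_\pm:=\pm\theta^{-1}(\sqrt\beta\pm\alpha)$ and
\[
\lambda(t):=t^{2/3}\big(\log\log(\kappa+t)\big)^{-2/3},\qquad
\mu_*(t):=t\log(\kappa+t)\log\log(\kappa+t).
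\]
The characteristics of the last two equations of \eqref{zr} are the lines $x+\upsilon_\pm t=\mathrm{const}$. The first theorem describes the solution near them.

\begin{thm}\label{MT1}
Let $(\psi,\rho,\eta)$ be a solution of \eqref{zr}, let $0<c<c'$, and set
\[
\Omega_\pm(t):=\{x:\ |x+\upsilon_\pm t|\le c\lambda(t)\},\qquad
\Omega_0(t):=\{x:\ c\lambda(t)\le|x|\le c'\lambda(t)\}.
\]
Then
\begin{equation}\label{T0}
\int_0^\infty\frac1{\mu_*(t)}\int_{\Omega_\pm(t)}|\psi|^2\,dx\,dt<\infty .
\end{equation}
In addition:
\begin{enumerate}[leftmargin=9mm]
\item[$1$.] For both signs, and whatever the sign of $\alpha$,
\begin{equation}\label{T1}
\int_1^\infty\frac1{\mu_*(t)}\int_{\Omega_\pm(t)}\Big(|\psi_x|^2+|\psi|^2+\big(\eta\pm\sqrt\beta\rho\big)^2\Big)dx\,dt<\infty .
\end{equation}
\item[$2$.] If $\alpha=0$, then
\begin{equation}\label{T2}
\int_0^\infty\frac1{\mu_*(t)}\int_{\Omega_0(t)}\big(|\psi_x|^2+|\psi|^4+\rho^2+\eta^2\big)dx\,dt<\infty .
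\end{equation}
\end{enumerate}
Each of the three inner integrals has lower limit zero as $t\to\infty$.
\end{thm}

\begin{rem}\label{corrections}
Theorem \ref{MT1} is not literally \cite[Theorem 1.1]{MaPa}, because that statement is false as printed. We have made three corrections, and Section \ref{examples} shows that none of them can be omitted.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item In \cite{MaPa} the sets $\Omega_\pm(t)$ are centered at $\upsilon_\pm t$, where a solitary wave may sit. The right center is $-\upsilon_\pm t$. It is the one actually used in the proof of \eqref{T0} in \cite{MaPa}.
\item In \cite{MaPa}, item 1 is asserted for $\pm\alpha<0$ with $\rho^2+\eta^2$ in place of $(\eta\pm\sqrt\beta\rho)^2$. However, the complementary component $\eta\mp\sqrt\beta\rho$ travels with $\Omega_\pm(t)$ and need not decay there.
\item The integral in item 1 cannot start at $t=0$ for general $L^2$ data. This has no bearing on large times.
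\end{enumerate}
Item 2 is exactly as in \cite{MaPa}.
\end{rem}

The second theorem concerns the far field.

\begin{thm}\label{MT2}
Let $(\psi,\rho,\eta)$ be a solution of \eqref{zr}, let $\zeta$ be a positive function on $(0,\infty)$, and set $\Omega_\zeta(t):=\{x:\ |x|\ge\zeta(t)\}$.
\begin{enumerate}[leftmargin=9mm]
\item[$1$.] If $\zeta(t)/t\to\infty$, then $\|\psi(t)\|_{L^2(\Omega_\zeta(t))}\to0$ as $t\to\infty$.
\item[$2$.] If $(\psi,\rho,\eta)\in C(\R,H^2\times H^1\times H^1)$ and $\zeta(t)/t^2\to\infty$, then
\[
\lim_{t\to\infty}\Big(\|\psi(t)\|_{H^1(\Omega_\zeta(t))}+\|\rho(t)\|_{L^2(\Omega_\zeta(t))}+\|\eta(t)\|_{L^2(\Omega_\zeta(t))}\Big)=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.2]{MaPa}. There the region is $c_1\zeta\le|x|\le c_2\zeta$, the hypotheses are $\zeta\gtrsim t\log^{1+\delta}(\kappa+t)$ and $\zeta\gtrsim t^{2+\delta}$ respectively, and $\zeta'$ is also bounded from below.
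\end{rem}

We close with the origin of the ideas. The plan of controlling $|\psi|^2$ through the transport equations, and the other terms through the momentum, is due to \cite{MaPa}. There it is carried out with virial functionals involving products of weights and three time-dependent scales, in the line of \cite{MuPo,MeMuPoPo,LiMe}; see also \cite{Ma} for the Zakharov system. Our simplification is to integrate in time first, with no weight. The exponent $2/3$ then comes from one interpolation inequality (Proposition \ref{mass}), and the logarithms enter only through a numerical series. Testing a conservation law against a fixed monotone weight is the classical device of Morawetz \cite{Mo} and Kato \cite{Ka}. The diagonal form of \eqref{zr} appears in \cite{LiMa}. All the estimates we need are proved below.

\section{Preliminary lemmas}

\subsection{Local conservation laws}
Put $b:=\sqrt\beta$ and
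\[
\nu:=\frac{2b}{\theta},\qquad d_\pm:=\frac{b\pm\alpha}{2b},\qquad a_\pm:=\frac{\gamma(2b\pm\alpha)}{4b}.
\]
These constants are positive, $d_++d_-=1$ and $\upsilon_\pm=\pm\nu d_\pm$. In terms of
\[
u_\pm:=\eta\mp b\rho,\qquad m:=|\psi|^2,\qquad j:=\im(\overline\psi\psi_x),\qquad V:=a_+u_++a_-u_-+\gamma q\,m,
\]
system \eqref{zr} reads
\begin{equation}\label{diag}
i\psi_t+\omega\psi_{xx}=V\psi,\qquad
(\partial_t-\upsilon_\pm\partial_x)u_\pm=\pm\nu a_\pm m_x .
\end{equation}
The energy density \eqref{energy} and the momentum density $p:=j+\theta\rho\eta$ become
\begin{equation}\label{ep}
e=\omega|\psi_x|^2+\tfrac{\gamma q}2m^2+\sum_\pm\big(\tfrac12d_\pm u_\pm^2+a_\pm u_\pm m\big),
\qquad p=j+\frac{u_-^2-u_+^2}{2\nu}.
\end{equation}

\begin{lem}\label{laws}
Every solution satisfies, in the sense of distributions,
\begin{gather}
m_t+2\omega j_x=0,\label{lawm}\\
p_t+\partial_x\big(e+\omega|\psi_x|^2-\tfrac\omega2m_{xx}\big)=0.\label{lawp}
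\end{gather}
\end{lem}

\begin{proof}
If $z\in C(\R,H^1)$, $f\in C(\R,L^2)$ and $iz_t+\omega z_{xx}=f$, then
\begin{gather}
\partial_t|z|^2+2\omega\partial_x\im(\overline zz_x)=2\im(\overline zf),\nonumber\\
\partial_t\im(\overline zz_x)+\partial_x\Big(2\omega|z_x|^2-\tfrac\omega2(|z|^2)_{xx}+\re(\overline zf)\Big)=2\re(\overline fz_x).\label{lawz}
\end{gather}
For functions smooth in $x$ this is a direct computation. In general, mollify the linear equation in $x$; every product above then converges in $L^1_{\rm loc}$. Taking $z=\psi$ and $f=V\psi$ gives \eqref{lawm} and
\begin{equation}\label{lawj}
j_t+\partial_x\big(2\omega|\psi_x|^2-\tfrac\omega2m_{xx}+Vm\big)=Vm_x .
\end{equation}
Since $m_x\in C(\R,L^2)$, the same mollification allows us to multiply the transport equations in \eqref{diag} by $u_\pm$. This yields
\[
\partial_t\frac{u_-^2-u_+^2}{2\nu}+\partial_x\sum_\pm\tfrac12d_\pm u_\pm^2=-(V-\gamma qm)m_x .
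\]
Adding the last two identities gives \eqref{lawp}.
\end{proof}

\subsection{Uniform bounds}
By \eqref{lawm}, $\|\psi(t)\|_{L^2}$ is constant. By \eqref{ep} and Young's inequality,
\begin{equation}\label{coercive}
e\ge\omega|\psi_x|^2+\tfrac14\big(d_+u_+^2+d_-u_-^2\big)-Cm^2 .
\end{equation}
Also $\|g\|_{L^\infty}^2\le\|g\|_{L^2}\|g'\|_{L^2}$ for $g\in H^1$, whence
\begin{equation}\label{GN}
\|g\|_{L^4}^4\le\|g\|_{L^2}^3\|g'\|_{L^2}.
\end{equation}
Conservation of the energy therefore gives
\begin{equation}\label{bound}
\sup_{t\in\R}\big(\|\psi(t)\|_{H^1}+\|u_+(t)\|_{L^2}+\|u_-(t)\|_{L^2}\big)<\infty .
\end{equation}
Hence $\psi$ is bounded, $m,j,p$ are bounded in $L^1$, and $m,m_x,j,V$ are bounded in $L^2$, uniformly in time. We use these facts without comment. Implicit constants may depend on the parameters, on $c,c'$ and on the solution, but never on $t$, $T$, $R$ or $x_0$.

\subsection{The momentum flux in a moving frame}
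For $\sigma\in\R$ set $S_\sigma:=e+\omega|\psi_x|^2-\sigma p$. Fix once and for all $\chi_0\in C_0^\infty((-2,2))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$.

\begin{lem}\label{flux}
For $\varphi\in C_0^\infty(\R)$ and $T>0$,
\[
\int_0^T\!\!\int_\R\varphi(x-\sigma t)S_\sigma\,dx\,dt\lesssim\|\varphi\|_{L^1}+\int_0^T\!\!\int_\R|\varphi''(x-\sigma t)|\,m\,dx\,dt .
\]
\end{lem}

\begin{proof}
Let $\Phi(x):=\int_{-\infty}^x\varphi$. By \eqref{lawp},
\[
\frac d{dt}\int\Phi(x-\sigma t)\,p\,dx=\int\varphi(x-\sigma t)S_\sigma\,dx-\frac\omega2\int\varphi''(x-\sigma t)\,m\,dx .
\]
Integrate over $[0,T]$, and use $|\Phi|\le\|\varphi\|_{L^1}$ and $\|p\|_{L^1}\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{MT1}}

\subsection{Time integrals of $|\psi|^2$}
The following estimate is the heart of the proof.

\begin{prop}\label{mass}
For all $T>0$,
\[
\sup_{y\in\R}\int_0^T|\psi(t,y-\upsilon_\pm t)|^2dt\lesssim T^{1/3}.
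\]
\end{prop}

\begin{proof}
Call this integral $F(y)$. Then $F\in H^1$, $F\ge0$ and $\|F\|_{L^1}=T\|\psi(0)\|_{L^2}^2$. Integrating the transport equation in \eqref{diag} along its characteristics gives
\[
\pm\nu a_\pm F'(y)=u_\pm(T,y-\upsilon_\pm T)-u_\pm(0,y),
\]
so $\|F'\|_{L^2}\lesssim1$. Therefore
\[
F(y)^{3/2}=\tfrac32\int_{-\infty}^yF^{1/2}F'\le\tfrac32\|F\|_{L^1}^{1/2}\|F'\|_{L^2}\lesssim T^{1/2}.\qedhere
\]
\end{proof}

\subsection{Time integrals of the remaining terms}

\begin{prop}\label{full}
For all $T\ge1$ and $x_0\in\R$,
\[
\int_0^T\!\!\int_{|x+\upsilon_\pm t-x_0|\le1}\big(|\psi_x|^2+|\psi|^2+u_\mp^2\big)dx\,dt\lesssim T^{1/3}.
\]
\end{prop}

\begin{proof}
We take $\sigma=-\upsilon_\pm=\mp\nu d_\pm$. By \eqref{ep}, the terms in $u_\pm^2$ cancel in $S_\sigma$:
\begin{equation}\label{sonic}
S_\sigma=2\omega|\psi_x|^2+\tfrac12u_\mp^2+\upsilon_\pm j+Um,\qquad U:=V-\tfrac{\gamma q}2m .
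\end{equation}
Write $\chi:=\chi_0(x+\upsilon_\pm t-x_0)$, $D(t):=\|\chi\psi_x\|_{L^2}$ and $N(t):=\|\psi\|_{L^2(|x+\upsilon_\pm t-x_0|\le2)}$. Then $\int\chi^2|j|\le ND$ and
\[
\int\chi^2|U|m\le\|U\|_{L^2}\|\chi\psi\|_{L^2}\|\chi\psi\|_{L^\infty}\lesssim N\|\chi\psi\|_{H^1}\lesssim N(N+D).
\]
By Young's inequality, $\int\chi^2S_\sigma\ge\omega D^2+\frac12\int\chi^2u_\mp^2-CN^2$. Lemma \ref{flux} with $\varphi=\chi_0^2(\cdot-x_0)$ now gives
\[
\int_0^T\!\!\int\chi^2\big(|\psi_x|^2+|\psi|^2+u_\mp^2\big)dx\,dt\lesssim1+\int_0^TN^2dt,
\]
and $\int_0^TN^2dt\lesssim T^{1/3}$ by Proposition \ref{mass}.
\end{proof}

\begin{prop}\label{zero}
If $\alpha=0$, then for all $T\ge1$,
\[
\int_0^T\!\!\int_{|x|\le c'T^{2/3}}\big(|\psi_x|^2+|\psi|^4+\rho^2+\eta^2\big)dx\,dt\lesssim T^{5/6}.
\]
\end{prop}

\begin{proof}
Here $q=\gamma$, so \eqref{energy} gives
\[
S_0=2\omega|\psi_x|^2+\tfrac\beta2\rho^2+\tfrac12(\eta+\gamma m)^2 .
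\]
Let $R:=c'T^{2/3}$ and $\chi:=\chi_0(x/R)$. By Lemma \ref{flux}, $\int_0^T\!\int\chi^2S_0\lesssim R+T/R^2\lesssim T^{2/3}$. By \eqref{GN} and the Cauchy-Schwarz inequality in time,
\[
\int_0^T\|\chi\psi\|_{L^4}^4dt\lesssim\int_0^T\big(\|\chi\psi_x\|_{L^2}+R^{-1}\big)dt\lesssim T^{1/2}\,T^{1/3}+T/R\lesssim T^{5/6}.
\]
Since $\eta^2\le2(\eta+\gamma m)^2+2\gamma^2m^2$, the claim follows.
\end{proof}

\subsection{Summation}
Let $T=2^n$ with $n\ge1$. For $t\in[T/2,T]$ we have $\mu_*(t)\gtrsim\mu_*(T)$ and $\lambda(t)\lesssim\lambda(T)$. Since $\lambda(T)\gtrsim1$, the sets $\Omega_\pm(t)$ for these times are covered by $O(\lambda(T))$ of the strips in Proposition \ref{full}. The contribution of $[T/2,T]$ to \eqref{T1} is thus at most a constant times
\[
\frac{\lambda(T)\,T^{1/3}}{\mu_*(T)}=\frac1{\log(\kappa+T)\big(\log\log(\kappa+T)\big)^{5/3}}\lesssim\frac1{n\log^{5/3}(n+1)} .
\]
Since $\lambda(t)\le t^{2/3}$, Proposition \ref{zero} shows that its contribution to \eqref{T2} is $O(2^{-n/6})$. Both bounds are summable in $n$. This proves \eqref{T0}--\eqref{T2} with the time integrals taken over $[1,\infty)$. The statement on lower limits follows because $\int_1^\infty dt/\mu_*=\infty$.

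\subsection{Small times}
The long-time analysis is complete. It remains to check that \eqref{T0} and \eqref{T2} converge at $t=0$, where $\mu_*(t)\sim t$ and $\lambda(t)\sim t^{2/3}$. The terms $|\psi|^2$ and $|\psi|^4$ contribute $O(t^{2/3})$ to the inner integrals, which suffices.

For $\rho$ and $\eta$, note that $\|u_\pm(t)-u_\pm(0,\cdot+\upsilon_\pm t)\|_{L^2}\lesssim t$ by \eqref{diag}. If $t$ is small and $x\in\Omega_0(t)$, then $y=x+\upsilon_\pm t$ satisfies $|y|\sim t^{2/3}$. For fixed $y$, the set of such $t$ has $dt/t$-measure $O(1)$. By Fubini's theorem, $u_\pm^2$ contributes $O(1+\|u_\pm(0)\|_{L^2}^2)$.

For $\psi_x$, let $k_\varepsilon$ be a standard mollifier, $z:=\psi-k_\varepsilon*\psi$ and $f:=V\psi-k_\varepsilon*(V\psi)$. Then $\|z\|_{L^2}\lesssim\varepsilon$, $\|z_x\|_{L^2}+\|f\|_{L^2}\lesssim1$ and $\|k_\varepsilon*\psi_x\|_{L^\infty}^2\lesssim\varepsilon^{-1}$. Testing \eqref{lawz} against $\int_{-\infty}^x\chi_0^2(y/r)\,dy$ gives
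\[
\int_0^T\!\!\int_{|x|\le r}|z_x|^2dx\,dt\lesssim r\varepsilon+T\big(\varepsilon^2r^{-2}+\varepsilon+r\big).
\]
Choose $r=T^{1/2}$ and $\varepsilon=T^{7/12}$. For small $T$ we have $c'T^{2/3}\le r$, and so
\[
\int_0^T\!\!\int_{|x|\le c'T^{2/3}}|\psi_x|^2dx\,dt\lesssim T^{13/12}+T^{5/3}\varepsilon^{-1}\lesssim T^{13/12}.
\]
Dividing by $T$ and summing over $T=2^{-n}$ finishes the proof of Theorem \ref{MT1}.\qed

\section{Decay in far field regions}

In this section $R:=\zeta(T)$ and $w(x):=1-\chi_0(2x/R)$. Thus $w=0$ for $|x|\le R/2$, $w=1$ for $|x|\ge R$, and $|w'|\lesssim1/R$.

\subsection{Decay of the mass}
By \eqref{lawm} and $\|j\|_{L^1}\lesssim1$,
\begin{equation}\label{farmass}
\int w\,m(T)\,dx\le\int_{|x|\ge R/2}m(0)\,dx+\frac{CT}R .
\end{equation}
The right-hand side tends to zero if $\zeta(T)/T\to\infty$. This proves item 1 of Theorem \ref{MT2}.

\subsection{Growth of the higher-order norm}
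From now on the solution belongs to $C(\R,H^2\times H^1\times H^1)$, so that $\psi,u_\pm\in C^1(\R,L^2)$. We set $h_\pm:=d_\pm u_\pm+a_\pm m$, so that $\partial_tu_\pm=\pm\nu\partial_xh_\pm$.

At this point \cite{MaPa} invokes the bound $\|\psi(t)\|_{H^2}\lesssim1+|t|^{1+}$ of \cite[Proposition 1.1]{LiMa}, which is stated for Schwartz data. We prove what we need directly. The leading part of the functional below is the higher-order energy with which Kobayashi \cite{Ko} obtained an $O(t^2)$ bound for the Zakharov system. The momentum identity \eqref{lawj} removes the worst term from its derivative.

\begin{lem}\label{growth}
For $t\ge0$ we have $\|\psi_t(t)\|_{L^2}\lesssim1+t$.
\end{lem}

\begin{proof}
Let $A^2:=1+\|\psi_t\|_{L^2}^2+\sum_\pm\|\partial_xu_\pm\|_{L^2}^2$. By \eqref{diag} and \eqref{lawm},
\[
V_t=W_x,\qquad W:=W_0-2\omega\gamma q\,j,\qquad W_0:=\nu(a_+h_+-a_-h_-).
\]
In $L^2$, the functions $W$ and $W_0$ are $O(1)$, while $V_x$, $V_t$ and $\partial_tW_0$ are $O(A)$.

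The functions $\psi_t$ and $\partial_xu_\pm$ solve the differentiated equations \eqref{diag}, whose right-hand sides lie in $C(\R,L^2)$. The $L^2$ identities for these linear equations are
\begin{align}
\frac d{dt}\|\psi_t\|_{L^2}^2&=-2\int V_t\im(\overline\psi\psi_t)=\int V_t\big(2\omega|\psi_x|^2-\omega m_{xx}+2Vm\big),\label{g1}\\
\frac d{dt}\|\partial_xu_\pm\|_{L^2}^2&=\pm2\nu a_\pm\int m_{xx}\,\partial_xu_\pm=\frac{2a_\pm}{d_\pm}\int m_{xx}\,\partial_tu_\pm .\label{g2}
\end{align}
In the last step we used $\int m_{xx}m_x=0$. By \eqref{lawj}, $j\in C(\R,H^1)\cap C^1(\R,H^{-1})$, and pairing \eqref{lawj} with $W\in H^1$ gives
\[
\langle j_t,W\rangle=\int V_t\big(2\omega|\psi_x|^2-\tfrac\omega2m_{xx}\big)-\int WV_xm .
\]
Hence \eqref{g1} becomes
\[
\frac d{dt}\|\psi_t\|_{L^2}^2=\langle j_t,W\rangle-\frac\omega2\int V_tm_{xx}+O(A).
\]
The first two terms on the right are time derivatives up to $O(A)$. Indeed, by the definition of $W$ and by \eqref{g2},
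\begin{gather*}
\langle j_t,W\rangle=\frac d{dt}\int\big(W_0j-\omega\gamma qj^2\big)-\int j\,\partial_tW_0,\\
\int V_tm_{xx}=\frac12\frac d{dt}\Big(\sum_\pm d_\pm\|\partial_xu_\pm\|_{L^2}^2-\gamma q\|m_x\|_{L^2}^2\Big).
\end{gather*}
Therefore
\[
H:=\|\psi_t\|_{L^2}^2+\frac\omega4\sum_\pm d_\pm\|\partial_xu_\pm\|_{L^2}^2-\int\Big(W_0j-\omega\gamma qj^2+\frac{\omega\gamma q}4m_x^2\Big)
\]
satisfies $|H'|\lesssim A$. The last integral is $O(1)$, so $H+K\sim A^2$ for a large constant $K$. Thus $\sqrt{H+K}$ has bounded derivative, and $A\lesssim1+t$.
\end{proof}

\subsection{Decay of the energy}
The first equation of \eqref{diag} gives $2\omega\re(\overline\psi_{xx}\psi_t)=Vm_t$. Differentiating \eqref{ep}, we obtain
\[
e_t=2\omega\re(\overline\psi_x\psi_{xt})+Vm_t+\sum_\pm h_\pm\partial_tu_\pm
=\partial_x\Big(2\omega\re(\overline\psi_x\psi_t)+\frac\nu2\big(h_+^2-h_-^2\big)\Big).
\]
By Lemma \ref{growth}, the last bracket is $O(1+t)$ in $L^1$. Hence
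\[
\int w\,e(T)\,dx\le\int_{|x|\ge R/2}|e(0)|\,dx+\frac{C(1+T)^2}R ,
\]
and the right-hand side tends to zero if $\zeta(T)/T^2\to\infty$. By \eqref{coercive} and $m^2\lesssim m$, we have $|\psi_x|^2+\rho^2+\eta^2\lesssim e+Cm$. Together with \eqref{farmass}, this proves item 2 of Theorem \ref{MT2}.\qed

\section{Necessity of the corrections}\label{examples}

We now justify the three points of Remark \ref{corrections}.

\subsection{The center of the regions}
We use the solitary waves of \cite{Ol}. For a speed $s\notin\{-\upsilon_+,-\upsilon_-\}$ put
\[
g(s):=\gamma q-\frac{\nu a_+^2}{s+\upsilon_+}+\frac{\nu a_-^2}{s+\upsilon_-}.
\]
If $g(s)<0$, then
\[
\psi=\sqrt{\frac{2\omega}{|g(s)|}}\;e^{i\left(\frac{sx}{2\omega}+\left(\omega-\frac{s^2}{4\omega}\right)t\right)}\sech(x-st),
\qquad u_\pm=\mp\frac{\nu a_\pm}{s+\upsilon_\pm}|\psi|^2
\]
solves \eqref{diag}, because $V=g(s)|\psi|^2$ and $\sech''=\sech-2\sech^3$. Fix $\omega,\beta,\gamma,\theta$. Since $\upsilon_++\upsilon_-=2\alpha/\theta$,
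\[
g(\upsilon_\pm)=-\frac{b\gamma^2}{4|\alpha|}+O(1)\qquad\text{as }\alpha\to0\text{ with }\pm\alpha<0 .
\]
So for small $\alpha$ with $\pm\alpha<0$ there is a solitary wave of speed exactly $\upsilon_\pm$. Its mass in $\{|x-\upsilon_\pm t|\le c\lambda(t)\}$ has a positive limit. As $\int_1^\infty dt/\mu_*=\infty$, both \eqref{T0} and \eqref{T1} fail on these sets. In particular, the first inequality and item 1 of \cite[Theorem 1.1]{MaPa} fail as printed.

\subsection{The transported component}
For any admissible parameters and any nonzero real $f\in L^2$, the functions $\psi=0$, $u_\mp=0$, $u_\pm=f(x+\upsilon_\pm t)$ solve \eqref{diag}. They satisfy
\[
\lim_{t\to\infty}\int_{\Omega_\pm(t)}(\rho^2+\eta^2)\,dx=\frac{1+\beta^{-1}}4\|f\|_{L^2}^2>0 .
\]
So \eqref{T1} fails with $\rho^2+\eta^2$ in the integrand, even on the correctly centered sets.

\subsection{The lower limit of integration}
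Take $\psi=0$, $u_\pm=0$ and $u_\mp=f(x+\upsilon_\mp t)$, where $f\in L^2$ and $f(y)^2=|y|^{-1}\log^{-2}|y|$ near $y=0$. For small $t$ the inner integral in \eqref{T1} is $\gtrsim1/|\log t|$, which is not integrable against $dt/t$.

\begin{rem}
The discrepancy in item 1 comes from a sign in the moving-frame momentum identity of \cite[Section 3.2.1]{MaPa}. The coefficient of $\rho\eta$ there is $\mp(\sqrt\beta\pm2\alpha)$, whereas \eqref{sonic} gives $\pm\sqrt\beta$. The quadratic form in $(\rho,\eta)$ is thus a perfect square and is not positive definite. Similarly, the coefficient of $|\psi|^4$ in \cite[Lemma 2.1]{MaPa} should be $\gamma q/2$ rather than $3\gamma q/4$. This is why Proposition \ref{zero} needs \eqref{GN} to control $|\psi|^4$.
\end{rem}

\end{document}
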